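\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\DeclareMathOperator{\order}{ord}
\DeclareMathOperator{\characteristic}{char}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{{\bf x}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{\bf On finite determinacy of matrices by comparison of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix of formal power series over an arbitrary field, considered up to coordinate changes and multiplication by invertible matrices on one side, both sides or neither. Greuel and Pham proved that $A$ is finitely determined if its tangent image has finite codimension, and they gave an explicit bound for the determinacy. We give a short, self-contained proof of their theorem with the same bound. We write the required equivalence with one unknown scalar for each monomial of the perturbation. A single degree count shows that the equations for these scalars are triangular, with ones on the diagonal. The same count, applied to truncated exponentials, gives a smaller bound when the characteristic is not $2$.
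\end{abstract}

\section{Overview}

We fix a field $K$, of any characteristic, and write
$$R:=K[[\bx]]=K[[x_1,\ldots,x_s]],\qquad \fm:=\langle x_1,\ldots,x_s\rangle,\qquad M_{m,n}:=Mat(m,n,R).$$
The {\it order} $\order(A)$ of $A\in M_{m,n}$ is the lowest degree of a monomial occurring in $A$. The group $\mathcal{G}_{lr}$ consists of the transformations
$$A\mapsto X\cdot\phi(A)\cdot Y,\qquad X\in GL(m,R),\quad Y\in GL(n,R),\quad \phi\in Aut_K(R),$$
where $\phi$ acts on each entry. Its subgroups $\mathcal{G}_l$, $\mathcal{G}_r$ and $\mathcal{R}$ are given by $Y=I$, by $X=I$, and by both conditions, respectively. The letter $G$ stands for any of these four groups. We say that $A$ is {\it $G$ $N$-determined} if the orbit $GA$ contains $A+\fm^{N+1}M_{m,n}$, and {\it finitely $G$-determined} if this holds for some $N$. The {\it tangent image} of \cite{GP18} is the $R$-module
$$\widetilde T_A(GA):=\Big\{UA+AV+\sum_{\nu=1}^s d_\nu\frac{\partial A}{\partial x_\nu}\ \Big|\ U\in M_{m,m},\ V\in M_{n,n},\ d_\nu\in\fm\Big\},$$
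with the convention, kept throughout, that $U=0$ for $G=\mathcal{R},\mathcal{G}_r$ and $V=0$ for $G=\mathcal{R},\mathcal{G}_l$.

\vskip 7pt
Our aim is a simple proof of the main result of Greuel and Pham \cite[Theorem 3.2]{GP18}.

\vskip 7pt
{\bf Theorem:} {\it Let $A\in\fm M_{m,n}$. If an integer $k\ge0$ satisfies
$$\fm^{k+2}M_{m,n}\subset\fm\cdot\widetilde T_A(GA),$$
then $A$ is $G$ $(2k-\order(A)+2)$-determined. In particular, $A$ is finitely $G$-determined whenever $\widetilde T_A(GA)$ has finite codimension in $M_{m,n}$.}

\vskip 7pt
The proof in \cite{GP18} extends that of Boubakri, Greuel and Markwig \cite{BGM12} for one power series. It improves an approximate equivalence infinitely often. At each step it estimates a Taylor remainder and several mixed products, and it transfers the hypothesis to the new matrix by the equivariance of the tangent image. At the end it proves the convergence of the composed automorphisms and of two twisted products of matrices. Boix, Greuel and Kerner \cite{BGK22} recover the theorem from their theory of pairs of weak Lie type. For right and contact equivalence of maps, Kerner \cite[\S4.1, \S5.1]{Ker21} obtains stronger results from a Newton lemma in the style of Bourbaki and Tougeron. For one power series, Greuel \cite[Theorem 1.10]{Gre26} gives a shorter proof, which combines additive corrections and Taylor estimates with Grauert's approximation theorem. These three later works also cover convergent series, which we do not treat.

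The proof below needs no sequence of approximate equivalences, no equivariance, and no implicit function or approximation theorem. In section \ref{linear} we write a coordinate change as $\bx\mapsto\bx+W\bx$ with a square matrix $W$. Then no term of the transformed matrix has degree less than $\order(A)$ in $\bx$, and this observation replaces the remainder estimates. In section \ref{main} we lift each monomial of the perturbation once through the tangent map at $A$, and we seek the equivalence as a combination of these lifts with scalar coefficients. The one inequality \eqref{count} shows that the coefficients can be read off in order of degree. The proof is complete at that point.

Undetermined coefficients are of course classical. The underlying principle is to compose a map with a right inverse of its linear part, so that only terms of higher order remain. It is used in the rank theorems of Hauser and M\"uller \cite{HM94} and of Bruschek and Hauser \cite{BH10}, and in the implicit function theorem of Belitskii and Kerner \cite{BK16}. Our contribution is the choice of unknowns, which reduces the whole theorem to a degree count. No result of these papers is used.

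Section \ref{char} is a supplement. It shows that in characteristic $p>0$ the same count gives the bound
$$k+1+\left\lfloor\frac{k+1-\order(A)}{p-1}\right\rfloor,$$
which for maps follows from \cite{Ker21}.

\section{The tangent image as a linear term}\label{linear}

Let $A\in\fm M_{m,n}$ and $o:=\order(A)$, and view $\bx$ as a column vector. Let $E$ be the free $R$-module of triples
$$z=(U,V,W)\in M_{m,m}\times M_{n,n}\times M_{s,s},$$
subject to the convention on $U$ and $V$. We set
$$F(z):=(I+U)\cdot A(\bx+W\bx)\cdot(I+V).$$
If $z\in\fm E$, then $I+U$ and $I+V$ are invertible, and $\bx\mapsto\bx+W\bx$ is an automorphism of $R$ because it is the identity modulo $\fm^2$. Thus
\begin{equation}\label{orbit}
F(z)\in GA\qquad\text{for all } z\in\fm E.
\end{equation}

\begin{Lemma}\label{expansion}
With the entries of $z$ regarded as indeterminates, $F(z)$ is a matrix over $K[z][[\bx]]$ of the form
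$$F(z)=A+L(z)+H(z),$$
where $L$ is linear in $z$ and every term of $H$ has degree at least $2$ in $z$. Moreover:
\begin{enumerate}
\item Every term of $L$ and of $H$ has degree at least $o$ in $\bx$.
\item The $R$-linear map $L:E\to M_{m,n}$ has image $\widetilde T_A(GA)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\bx+W\bx$ is linear in $\bx$, the substitution turns each monomial of $A$ into a form of the same degree in $\bx$, with coefficients in $K[z]$. This gives the expansion and 1. By the product rule the linear term is
$$L(z)=UA+AV+\sum_{\nu=1}^s(W\bx)_\nu\frac{\partial A}{\partial x_\nu}.$$
As $W$ runs through $M_{s,s}$, the vector $W\bx$ runs through all vectors with entries in $\fm$. This gives 2.
\end{proof}

\section{The determinacy theorem}\label{main}

By a {\it monomial} of $M_{m,n}$ we mean a matrix $P$ with one entry $\bx^\alpha$ and all other entries zero. Its degree is $|P|:=|\alpha|$.

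\begin{Theorem}[Greuel--Pham]\label{determinacy}
Let $A\in\fm M_{m,n}$ have order $o$, and let $k\ge0$ be an integer with
\begin{equation}\label{hyp}
\fm^{k+2}M_{m,n}\subset\fm\cdot\widetilde T_A(GA).
\end{equation}
Then $A$ is $G$ $N$-determined for $N:=2k-o+2$.
\end{Theorem}

\begin{proof}
The right side of \eqref{hyp} lies in $\fm^{o+1}M_{m,n}$. Hence $o\le k+1$, that is, $N-k\ge1$.

Let $P$ and $Q$ run through the monomials of degree greater than $N$. Multiplying \eqref{hyp} by $\fm^{|P|-k-2}$ and using Lemma \ref{expansion}, we can choose
$$z_P\in\fm^{|P|-k-1}E\qquad\text{with}\qquad L(z_P)=P.$$
Take an unknown scalar $c_P$ for each $P$ and put
$$z:=\sum_P c_Pz_P,\qquad\text{so that}\qquad L(z)=\sum_P c_PP.$$
Only finitely many $z_P$ contribute to each degree in $\bx$, so the entries of $z$ lie in $K[c][[\bx]]$. All their terms have degree at least $N-k$ in $\bx$.

Multiply out $H(z)$ and consider a term containing $c_Q$. By Lemma \ref{expansion} it is the product of a factor of degree at least $o$, a term of $c_Qz_Q$, and at least one more term of $z$. Its degree in $\bx$ is therefore at least
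\begin{equation}\label{count}
o+(|Q|-k-1)+(N-k)=|Q|+1.
\end{equation}
Every term contains some $c_Q$. Hence $H(z)=\sum_P h_P(c)P$, where $h_P$ is a polynomial in the $c_Q$ with $|Q|<|P|$.

Now let $B=A+\sum_P b_PP$, with $b_P\in K$, be any element of $A+\fm^{N+1}M_{m,n}$. Comparing coefficients, the equation $F(z)=B$ reads
\begin{equation}\label{system}
c_P=b_P-h_P(c)\qquad\text{for all }P.
\end{equation}
These equations define elements $c_P\in K$ by induction on $|P|$. The resulting $z$ lies in $\fm^{N-k}E\subset\fm E$, so $B=F(z)\in GA$ by \eqref{orbit}.
\end{proof}

\begin{Corollary}
If $A\in\fm M_{m,n}$ and $d:=\dim_K M_{m,n}/\widetilde T_A(GA)$ is finite, then $A$ is $G$ $(2d-\order(A))$-determined.
\end{Corollary}

\begin{proof}
The quotient is an $R$-module of length $d$, so $\fm^d$ annihilates it. We have $d\ge1$ because $\widetilde T_A(GA)\subset\fm M_{m,n}$. Thus \eqref{hyp} holds with $k=d-1$.
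\end{proof}

\begin{Remark}
The recursion \eqref{system} involves no division. Once the $z_P$ are chosen, every coefficient of the equivalence between $A$ and $B$ is a polynomial over $K$ in finitely many coefficients of $B$.
\end{Remark}

\begin{Example}
Let $K=\mathbb{F}_2$, $R=K[[x]]$, $G=\mathcal{R}$ and $A=x^2+x^3$. Then
$$F(W)=A+x^3W+(x^2+x^3)W^2+x^3W^3,$$
and $o=2$, $k=2$, $N=4$. With $W=\sum_{i\ge5}c_ix^{i-3}$ the system \eqref{system} begins
$$c_5=b_5,\qquad c_6=b_6-c_5^2,\qquad c_7=b_7-c_5^2,\qquad c_8=b_8-c_6^2.$$
Every automorphism of $R$ has the form $x\mapsto x+Wx$ with $W=c_4x+c_5x^2+\cdots$. It changes the coefficient of $x^4$ in $A$ by $c_4+c_4^2$, which is zero in $\mathbb{F}_2$. So $A+x^4\notin GA$, and the bound is attained. It fails in degree $4$ exactly because the equation for $c_4$ is no longer triangular.
\end{Example}

\section{A bound depending on the characteristic}\label{char}

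The count \eqref{count} improves if the terms of low degree in $z$ are supplied by a truncated exponential. Truncated exponentials are used for this purpose by Kerner \cite{Ker21}.

\begin{Theorem}\label{refined}
Let $A$, $o$ and $k$ be as in Theorem \ref{determinacy}, and let $p\ge2$ be an integer with $(p-1)!\ne0$ in $K$. Then $A$ is $G$ $N$-determined for
$$N:=k+1+\left\lfloor\frac{k+1-o}{p-1}\right\rfloor.$$
\end{Theorem}

\begin{proof}
We have $N-k\ge1$ and $(p-1)(N-k)\ge k+2-o$. With this $N$, define $z=(U,V,W)=\sum_Pc_Pz_P$ as before, and put $C:=\sum_Pc_PP$. Let $\delta:=\sum_\nu(W\bx)_\nu\,\partial/\partial x_\nu$ act entrywise on matrices over $K[c][[\bx]]$, and set
$$\lambda(X):=UX+\delta X,\qquad \rho(Y):=YV+\delta Y,\qquad \xi(Z):=UZ+ZV+\delta Z.$$
Then $\xi(A)=L(z)=C$. For each of these four operators $\theta$ write $e_\theta:=\sum_{i<p}\theta^i/i!$. In place of $F(z)$ we use
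$$F':=e_\lambda(I)\cdot A(e_\delta(\bx))\cdot e_\rho(I).$$
For all values $c_P\in K$ the outer factors are congruent to $I$ modulo $\fm$, and $e_\delta(\bx)\equiv\bx$ modulo $\fm^2$. Also $e_\lambda(I)=I$ if $U=0$, and $e_\rho(I)=I$ if $V=0$. Hence $F'\in GA$.

The four operators are homogeneous of degree $1$ in $c$. Let us compute modulo terms of degree at least $p$ in $c$. By the Leibniz rule $e_\delta$ is then multiplicative, so $A(e_\delta(\bx))\equiv e_\delta(A)$. Iterating the identity
$$\xi(XZY)=\lambda(X)ZY+X\delta(Z)Y+XZ\rho(Y)$$
gives in the same way $e_\xi(A)\equiv e_\lambda(I)\,e_\delta(A)\,e_\rho(I)$. Therefore
\begin{equation}\label{exp}
F'\equiv A+C+\sum_{2\le i<p}\frac{\xi^{i-1}(C)}{i!}.
\end{equation}

Give each $x_\nu$ the weight $1$ and each $c_Q$ the weight $-(|Q|-k-1)$. The terms of $z$ have weight at least $0$, so none of the operators lowers weights. Thus the terms of $F'$ have weight at least $o$. The terms of $C$ have weight $k+1$, so those of $\xi^{i-1}(C)$ have weight at least $k+1$.

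By \eqref{exp}, a term of $F'-A-C$ has either degree at least $2$ in $c$ and weight at least $k+1$, or degree at least $p$ in $c$ and weight at least $o$. If it contains $c_Q$, its degree in $\bx$ is accordingly at least
$$(k+1)+(|Q|-k-1)+(N-k)\qquad\text{or}\qquad o+(|Q|-k-1)+(p-1)(N-k).$$
Both numbers exceed $|Q|$. So for $B\in A+\fm^{N+1}M_{m,n}$ the equation $F'=B$ is again a system of the form \eqref{system}, and it has a solution in $K$.
\end{proof}

\begin{Remark}
For $p=2$ we have $F'=F(z)$, and Theorem \ref{refined} is Theorem \ref{determinacy}. If $\characteristic(K)=0$ we may take $p$ large and obtain the known bound $k+1$, see \cite{BGK22}. For right and contact equivalence of maps, the bound of Theorem \ref{refined} follows from the filtration criteria in \cite[\S4.3, \S5.3]{Ker21}, applied with $d=N+1$ and $j=N-k$. The proof given there for contact equivalence uses the Baker--Campbell--Hausdorff formula. We have not seen the bound stated for general matrices.
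\end{Remark}

\end{document}
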